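\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{defn}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill$\square$\medskip}
\def\pf{\noindent{\it Proof.} }
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Pre}{Pre}

\begin{document}
\title{Tight Collision and Preimage Bounds\\ for the MDC-4 Compression Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} MDC-4 turns a block cipher with $n$-bit keys and blocks into a hash function with $2n$-bit values. We show that, in the ideal cipher model, a collision for its compression function costs $2^{3n/4}$ queries and a preimage costs $2^{3n/2}$ queries, up to factors polynomial in $n$. The best previous lower bounds were $2^{5n/8}$ and $2^{5n/4}$. The new bounds match the attacks of Knudsen and Preneel, and the second also matches the preimage attack of Hong and Kwon on the full hash function.

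\section{Introduction}

This paper determines how many block cipher calls are needed to break the following function of three $n$-bit words:
\begin{equation}\label{F}
F(A,B,C)=(Z^LY^R,\;Y^LZ^R),\qquad
\begin{array}{ll}
W=f_1(A,C), & X=f_2(B,C),\\
Z=f_1(W^LX^R,B), & Y=f_2(X^LW^R,A).
\end{array}
\end{equation}
Here $U^L$ and $U^R$ are the halves of a word $U$, juxtaposition is concatenation, and $f_i(K,P)=E_i(K,P)\oplus P$ for two block ciphers $E_1,E_2$ with key $K$ and plaintext $P$. Figure \ref{fig} shows the four calls. Different inputs can share calls. For example, if $f_2(B,C)$ and $f_2(B',C)$ have the same left half, then $(A,B,C)$ and $(A,B',C)$ share $\alpha$ and $\gamma$. They collide as soon as their values of $Z$ agree.

\begin{figure}[ht]
\begin{center}
\begin{picture}(300,110)
\put(5,80){\framebox(120,22){$\alpha=(A,C,W)$}}
\put(175,80){\framebox(120,22){$\beta=(B,C,X)$}}
\put(5,5){\framebox(120,22){$\delta=(W^LX^R,B,Z)$}}
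\put(175,5){\framebox(120,22){$\gamma=(X^LW^R,A,Y)$}}
\put(45,80){\vector(0,-1){53}}\put(23,50){$W^L$}
\put(255,80){\vector(0,-1){53}}\put(259,50){$X^L$}
\put(97,80){\vector(2,-1){106}}\put(93,60){$W^R$}
\put(203,80){\vector(-2,-1){106}}\put(190,60){$X^R$}
\end{picture}
\caption{One evaluation of $F$. Each call is written as (key, plaintext, output). The left column uses $E_1$ and the right column uses $E_2$.}\label{fig}
\end{center}
\end{figure}

The function $F$ is the compression function of MDC-4, which was designed at IBM in the late 1980s \cite{MS}; see \cite[Algorithm 9.47]{HAC}. The hash function $H$ iterates $F$ from a fixed state $(A,B)$ over the blocks $C$ of a message padded with its length.

Knudsen and Preneel \cite{KP} found collisions for $F$ with about $2^{3n/4}$ calls and preimages with about $2^{3n/2}$ calls. Hong and Kwon \cite{HK} later found preimages for $H$ in time $O(2^{3n/2})$. Lower bounds are proved in the ideal cipher model, following Steinberger's work \cite{St} on the related function MDC-2. Fleischmann, Forler, Lucks and Wenzel \cite{FFLW} showed that a collision for MDC-4 needs $2^{74.76}$ queries when $n=128$. Mennink \cite{Me} proved the asymptotic bounds $2^{5n/8}$ for collisions and $2^{5n/4}$ for preimages. We know of no later improvement, so both exponents have remained open.

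We close both gaps. Let $\Col(q)$ be the largest probability of finding a collision for $F$ with $q$ queries. Let $\Pre(q)$ be the largest probability of finding a preimage of a value fixed in advance. Our main results are
\begin{equation}\label{main}
\Col(q)\le 2^{12}n^2\,\frac{q^2}{2^{3n/2}},\qquad
\Pre(q)\le 2^{13}n^2\,\frac{q}{2^{3n/2}},
\end{equation}
for $q\ge 3n2^{n/2}$ and $q\ge 3n2^n$, respectively. Both bounds also hold for $H$.

The proofs count the cipher entries whose discovery would finish an attack. Such a count is a sum over short chains of calls. Bounding each link of a chain by its maximum loses too much, because the maxima cannot all be attained together. Lemmas \ref{siblings} and \ref{fits} make this precise, and they are the main new steps.

In Section 2 we describe the model and prove three lemmas on query lists. In Section 3 we prove the collision bound, and in Section 4 the preimage bound. Each of these two sections also contains a short analysis of the matching attack.

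\section{Query lists of ideal ciphers}

In this section we fix our terminology and collect the probabilistic facts used in both proofs. Throughout, $n\ge32$ is even and
\[
N=2^n,\qquad h=2^{n/2},\qquad \lambda=3n .
\]
Thus $\lambda\ge96$ and $e^{-\lambda}<N^{-4}$. A {\it word} has $n$ bits and a {\it half-word} has $n/2$ bits.

The $2N$ maps $E_i(K,\cdot)$ are independent uniform permutations of the set of words. An adversary makes at most $q$ adaptive queries. A {\it forward} query asks for $E_i(K,P)$, and an {\it inverse} query asks for the plaintext of a given ciphertext under a given key. Computation is free, so we may take the adversary to be deterministic. As usual, it never asks for something it knows, and it must make the queries needed to check its answer.

An {\it entry} of $E_i$ is a triple $(K,P,O)$ with $O=f_i(K,P)$. We call its components the {\it key}, the {\it plaintext} and the {\it output}. The entries of $E_i$ known to the adversary form the list $Q_i$.

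As soon as $N/2$ entries of one permutation are known, we reveal its other $N/2$ entries for free in a {\it bulk step}. This can only help the adversary, and it happens at most $2q/N$ times. A {\it step} is a query or a bulk step. Given the past, the answer to any query is now uniform on at least $N/2$ words. This has three consequences.
\begin{itemize}
\item For a query of either kind, the new output lies in a given set $\Omega$ with probability at most $2|\Omega|/N$.
\item In a bulk step, the same bound holds for the output at each new plaintext.
\item An inverse query returns a given plaintext with probability at most $2/N$.
\end{itemize}

\begin{defn}
A {\rm first round} is a pair $\alpha=(A,C,W)\in Q_1$, $\beta=(B,C,X)\in Q_2$. Its {\rm left call} is $(T,B)$ and its {\rm right call} is $(S,A)$, where
\[
T=W^LX^R,\qquad S=X^LW^R .
\]
An {\rm evaluation} is a first round together with entries $\gamma=(S,A,Y)\in Q_2$ and $\delta=(T,B,Z)\in Q_1$.
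\end{defn}

These letters keep their meaning throughout, and primed letters refer to a second first round or evaluation. Note that
\begin{equation}\label{swap}
W=T^LS^R,\qquad X=S^LT^R .
\end{equation}
The value of $F$ determines $(Y,Z)$, and conversely. Exchanging the two columns of Figure \ref{fig} is a symmetry of the problem, which we call the {\it mirror}.

\begin{lem}\label{tail}
Let $\xi_j$ be determined by the first $j$ steps and $\mu_j$ by the first $j-1$ steps. Suppose that $\mathbb E[e^{\xi_j}\mid\text{\rm past}]\le e^{2\mu_j}$ for all $j$. Then
\[
\sum_j\xi_j\le 2\sum_j\mu_j+\lambda
\]
except with probability $N^{-4}$. The hypothesis holds if $\xi_j$ is the indicator of an event of conditional probability at most $\mu_j$.
\end{lem}

\pf The expectation of $\exp\sum_j(\xi_j-2\mu_j)$ is at most $1$, so Markov's inequality gives the first claim. The second follows from $1+(e-1)\mu\le e^{2\mu}$. \qed

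\begin{lem}\label{critical}
Suppose that before each step some triples are declared {\rm critical} for $E_1$ or for $E_2$, by a rule depending only on the past, and that they then stay critical. The probability that at most $M$ triples are declared in all, and that some step adds to $Q_i$ a triple already critical for $E_i$, is at most $6M/N$.
\end{lem}

\pf Ignore all declarations after the first $M$. Only three steps can add a triple $(K,P,O)$ to $Q_i$: the forward query $(K,P)$, the inverse query $(K,P\oplus O)$, and the bulk step for $K$. Each occurs at most once. Given the past, each adds the triple with probability at most $2/N$. Hence the expected number of triples added while critical is at most $6M/N$. \qed

Let $m_i(P)$ be the number of forward queries to $E_i$ with plaintext $P$. Let $u_i(c)$ be the number of inverse queries to $E_i$ whose ciphertext has left half $c$. Then
\[
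m_i(P)\le N,\qquad \sum_Pm_i(P)\le q,\qquad \sum_cu_i(c)\le q .
\]
Parts (a)--(d) of the next lemma concern the complete ciphers, and part (e) concerns the final lists.

\begin{lem}\label{sparse}
Let $q\le N^{3/2}$. Except with probability $3/N$, the following hold for $i=1,2$.
\begin{enumerate}
\item[(a)] For all $A,B,T$, at most $\lambda$ words $C$ satisfy both $f_1(A,C)^L=T^L$ and $f_2(B,C)^R=T^R$. The same holds with $f_1$ and $f_2$ exchanged.
\item[(b)] For every word $K$ and all half-words $c,w$, at most $\lambda$ words $P$ satisfy $P^L=c$ and $f_i(K,P)^R=w$.
\item[(c)] Among the entries of $E_i$ with a given output, at most $\lambda$ have any given key, and at most $\lambda$ have any given plaintext.
\item[(d)] Let $1\le r\le h$ be an integer. If $(K,w)$ ranges over any set of at most $r$ pairs, and $P$ over any set of at most $r$ words, then $f_i(K,P)^R=w$ has at most $\lambda r$ solutions.
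\item[(e)] For every word $P$ and half-word $x$, the number of entries of $Q_i$ with plaintext $P$ and $O^L=x$ is at most
\[
\frac{4m_i(P)}h+\frac{4u_i(P^L\oplus x)}N+2\lambda .
\]
\end{enumerate}
\end{lem}

\pf Fix $t$ distinct calls, at most $N/2$ of them to any one permutation, and allow $s$ outputs for each. The probability that all $t$ outputs are allowed is at most $(2s/N)^t$. So for fixed data in (a), (b) and (c), the probability of $\lambda$ solutions is at most
\[
\binom N\lambda\Big(\frac2h\Big)^{2\lambda},\qquad
\binom h\lambda\Big(\frac2h\Big)^{\lambda},\qquad
\binom N\lambda\Big(\frac2N\Big)^{\lambda},
\]
respectively. Each of these is at most $(4e/\lambda)^\lambda<N^{-4}$. The data can be chosen in $2N^3$, $2N^2$ and $4N^2$ ways.

In (d) we may take both sets to have size $r$, which leaves at most $N^{5r/2}$ choices for each $i$. Different solutions use different calls $(K,P)$. So for fixed sets, the probability of $\lambda r$ solutions is at most
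\[
\binom{r^2}{\lambda r}\Big(\frac2h\Big)^{\lambda r}\le\Big(\frac{2e}\lambda\Big)^{\lambda r}<N^{-4r}.
\]

In (e), each step adds at most one such entry. We apply Lemma \ref{tail} with $\mu_j=2/h$ for a forward query with plaintext $P$ and for a bulk step. We take $\mu_j=2/N$ for an inverse query whose ciphertext has left half $P^L\oplus x$, and $\mu_j=0$ otherwise. The bulk steps contribute at most $8q/(Nh)\le\lambda$ to the bound.

The failure probabilities add up to less than $3/N$. \qed

\noindent{\bf Remarks:}
\begin{enumerate}
\item The plan of bounding multiplicities in the query lists, and then examining the last query of an attack, comes from Steinberger \cite{St}. It was applied to MDC-4 in \cite{FFLW,Me}. Bulk steps are the ``super queries'' of Armknecht et al.\ \cite{AFKLSS}.
\item The specification of MDC-4 obtains $E_1$ and $E_2$ from one cipher by fixing some key bits in two different ways. As in \cite{Me}, we model this by two independent ciphers with $n$-bit keys. We do not treat the variant $E_1=E_2$, which is also studied there.
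\end{enumerate}

\section{Collisions for MDC-4}

The aim of this section is the following bound.

\begin{theo}\label{coll}
For $q\ge 3n2^{n/2}$,
\begin{equation}\label{colleq}
\Col(q)\le 2^{12}n^2\,\frac{q^2}{2^{3n/2}} .
\end{equation}
\end{theo}

For example, when $n=128$ an adversary with $2^{82.5}$ queries succeeds with probability at most $1/2$.

We may assume that $q\le N^{3/4}/(64n)$, since otherwise (\ref{colleq}) is trivial. There are then no bulk steps. Put $D=5q/h$, so that
\begin{equation}\label{D}
4q/h+\lambda\le D,\qquad 5\lambda\le D,\qquad D^3\le q .
\end{equation}
In this range the bound in Lemma \ref{sparse}(e) is at most
\begin{equation}\label{plain}
4m_i(P)/h+3\lambda .
\end{equation}

The proof takes three lemmas. The first records multiplicities in the lists, the second counts first rounds that share a call, and the third counts the triples that can finish a collision. We write $k_i(K)$ for the number of queries to $E_i$ with key $K$. An entry $(K,P,O)$ is called {\it special} if $O^L=K^L$.

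\begin{lem}\label{mult}
Except with probability $1/N$, the following hold for $i=1,2$.
\begin{enumerate}
\item[(a)] No word is the output of more than $7$ entries of $Q_i$.
\item[(b)] At most $D$ entries of $Q_i$ have a given $O^L$, at most $D$ have a given $O^R$, and at most $D$ are special.
\item[(c)] At most $4k_i(K)/h+\lambda$ entries of $Q_i$ have a given key $K$ and a given $O^R$.
\item[(d)] There are at most $D^2$ ordered pairs of distinct entries of $Q_i$ with equal outputs.
\item[(e)] Let $\varphi$ be the identity map on words, or one of the $h$ maps $U\mapsto wU^R$. For each $P$, there are at most $14\lambda$ pairs of distinct entries of $Q_i$ of the form
\[
\sigma=(K,\,\cdot\,,\varphi(O)),\qquad \sigma'=(K,P,O).
\]
\end{enumerate}
\end{lem}

\pf Part (a) fails with probability at most $2N\binom q8(2/N)^8<1/(2N)$. Parts (b) and (c) follow from Lemma \ref{tail}, with $\mu_j=2/h$ for each relevant query.

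For (d), the $j$th query repeats an earlier output of its list with probability at most $2(j-1)/N$. By Lemma \ref{tail}, at most $2q^2/N+\lambda$ queries do so. By (a), each of them creates at most $12$ ordered pairs. Since $q^2/N\ge\lambda^2$, the total is at most $25q^2/N=D^2$.

For (e), fix $\varphi$ and $P$, and let $\xi_j$ indicate that the $j$th query creates such a pair. The key of a query determines $\sigma'$, if that entry is already known. So the new entry serves as $\sigma$ with probability at most $2/N$. An inverse query gives $\sigma'$ with probability at most $2/N$. The forward query $(K,P)$ gives a suitable $\sigma'$ with probability at most
\[
\frac2N\sum_{(K,\,\cdot\,,U)\in Q_i}|\varphi^{-1}(U)| ,
\]
and this query is made at most once for each $K$. By (b), the sum of $|\varphi^{-1}(U)|$ over all entries of $Q_i$ is at most $\max(q,hD)=5q$. Thus $\sum_j\mu_j\le14q/N\le1$, and at most $2\lambda$ queries create a pair. By (a), each creates at most $7$.

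We have used Lemma \ref{tail} fewer than $10Nh$ times, which costs less than $1/(2N)$. \qed

In the next two lemmas we assume the conclusions of Lemmas \ref{sparse} and \ref{mult}. Two first rounds are called {\it siblings} if they have the same right call and $C\ne C'$.

\begin{lem}\label{siblings}
At most $D$ first rounds have a given left call, and at most $D$ have a given right call. Moreover, there are at most $(6\lambda^2+14\lambda)D$ ordered pairs of siblings whose first member has a given left call.
\end{lem}

\pf Fix the left call $(T,B)$. The entry $\alpha$ has $W^L=T^L$, and it determines $\beta$. So Lemma \ref{mult}(b) and the mirror give the first claim.

A sibling $(\alpha',\beta')$ of $(\alpha,\beta)$ has
\[
A'=A,\qquad W'^R=W^R,\qquad X'^L=X^L .
\]
We first count the {\it chains} $(\beta,\alpha,\alpha')$ with $C'\neq C$ that meet the first two conditions. There are at most $D$ choices of $(\alpha,\beta)$. By Lemma \ref{sparse}(a), at most $\lambda$ of them have any given $A$. By Lemma \ref{mult}(c), the number of chains is therefore at most
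\[
\sum_{(\alpha,\beta)}\Big(\frac{4k_1(A)}h+\lambda\Big)\le\frac{4\lambda q}h+\lambda D\le2\lambda D .
\]

In a chain we have $W=T^LW'^R$, and $\alpha$ determines $\beta$. So by Lemma \ref{mult}(e), at most $14\lambda$ chains have any given $C'$. A chain prescribes the plaintext $C'$ of $\beta'$ and the half $X'^L$. By (\ref{plain}), the number of pairs of siblings is at most
\[
\sum_{\text{chains}}\Big(\frac{4m_2(C')}h+3\lambda\Big)\le14\lambda\cdot\frac{4q}h+3\lambda\cdot2\lambda D\le(6\lambda^2+14\lambda)D .
\]
\qed

The first claim alone would bound the pairs of siblings by $D^2$, and this would lead only to the exponent $2n/3$.

A {\it pattern} is a system of entries of one of the following four types, or the mirror image of such a system.
\begin{enumerate}
\item Two evaluations with $Y=Y'$, $Z=Z'$, $\gamma\ne\gamma'$ and $\delta\ne\delta'$.
\item Siblings $(\alpha,\beta)$ and $(\alpha',\beta')$, with distinct entries $\delta=(T,B,Z)$ and $\delta'=(T',B',Z)$ of $Q_1$ for their left calls.
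\item Entries $\beta=(B,C,X)$, $\beta'=(B',C,X')$ of $Q_2$ and $\delta=(wX^R,B,Z)$, $\delta'=(wX'^R,B',Z)$ of $Q_1$, with $B\ne B'$ and $X^L=X'^L$.
\item Entries $\alpha=(A,C,W)$, $\alpha'=(A,C',W)$ of $Q_1$ and $\beta=(B,C,X)$, $\beta'=(B,C',X)$ of $Q_2$, with $C\ne C'$.
\end{enumerate}

Two colliding evaluations always contain a pattern. Indeed, if $\gamma\ne\gamma'$ and $\delta\ne\delta'$, we have type 1. If $\gamma=\gamma'$ and $\delta=\delta'$, then (\ref{swap}) gives type 4. In the remaining cases we may assume, by the mirror, that $\gamma=\gamma'$ and $\delta\ne\delta'$. If $C\ne C'$ we have type 2. If $C=C'$, then $\alpha=\alpha'$ and we have type 3.

Before each step, we declare a triple $\tau\notin Q_i$ critical for $E_i$ if adding it to $Q_i$ would create a pattern containing $\tau$.

\begin{lem}\label{count}
At most $14\lambda^2qD$ triples are declared critical.
\end{lem}

\pf The triple $\tau$ may fill several positions of its pattern. All other positions hold entries of the final lists, which we call {\it old}. In each case below we count choices of old entries that determine $\tau$. Exchanging primed and unprimed letters preserves each type, and we use this to name the positions of $\tau$. We count up to the mirror and double the result at the end. The factors $7$, $D$ and $D^2$ come from Lemma \ref{mult}(a), (b), (d) and from the first claim of Lemma \ref{siblings}.

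\medskip\noindent{\it Type 1.} By the mirror, let $\tau$ be critical for $E_1$. Then $\beta,\beta',\gamma,\gamma'$ are old, and there are at most $D^2$ choices of $(\gamma,\gamma')$.
\begin{itemize}
\item Suppose $\tau$ is neither $\alpha$ nor $\alpha'$, say $\tau=\delta'$. Each of the two first rounds has at most $D$ choices. They determine the old entry $\delta$, and hence $\tau=(T',B',Z)$. This gives $D^4$ triples.
\item Suppose $\tau=\alpha$ and $\delta$ is old. If $\delta'$ is old, then $\delta$ has at most $D^2$ choices. If $\delta'=\tau$, then $Z^R=W^R=S^R$, so $\delta$ has at most $D$ choices once $\gamma$ is chosen. By (\ref{swap}), $\gamma$ and $\delta$ determine $A,W,X$. There are then at most $7$ choices of $\beta$, which supplies $C$. This gives $7D^2(D^2+D)$ triples.
\item Suppose $\tau=\alpha=\delta$. Then $T=A$, so $\gamma$ alone determines $A,W,X$. Choosing $\beta$ as before gives $7D^2$ triples.
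\end{itemize}
By (\ref{D}), the total for this type is at most $22qD$.

\medskip\noindent{\it Type 2.} Here $\alpha\ne\alpha'$, $\beta\ne\beta'$ and $\delta\ne\delta'$. Also
\begin{equation}\label{sib}
A'=A,\qquad W'=T'^LW^R,\qquad X'=X^LT'^R .
\end{equation}
\begin{itemize}
\item Suppose $\tau$ fills only the position $\delta'$. Choose $\delta$ in at most $q$ ways, and then the pair of siblings. By Lemma \ref{siblings}, this gives $(6\lambda^2+14\lambda)qD$ triples.
\item Suppose $\tau$ fills only the position $\alpha'$, or only the position $\beta'$. Choose $(\delta,\delta')$ and then $(\alpha,\beta)$, in at most $D^2\cdot D$ ways. By (\ref{sib}) we now know $A',B',W',X'$. The old one of $\alpha',\beta'$ has at most $7$ choices and supplies $C'$. The two positions together give $14D^3$ triples.
\item Suppose $\tau=\alpha'=\delta'$. Then $T'=A$. Choose $\delta$ and then $(\alpha,\beta)$, in at most $qD$ ways. Again (\ref{sib}) gives $W'$ and $X'$, and $\beta'$ has at most $7$ choices. This gives $7qD$ triples.
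\item Suppose $\tau=\alpha'=\delta$. Then $T=A$ and $Z=W'$, so $\tau=(A,B,Z)$. The old entry $\alpha$ is special, since $W^L=T^L=A^L$. So is $\delta'$, since $T'^L=W'^L=Z^L$. The old entry $\beta$ has $X^R=A^R$. Choosing these three in turn gives $D^3$ triples.
\end{itemize}
The total for this type is at most $(6\lambda^2+14\lambda+22)qD$.

\medskip\noindent{\it Type 3.} Now $\tau$ fills exactly one position.
\begin{itemize}
\item Suppose $\tau=\beta'$. The pair $(\delta,\delta')$ has at most $D^2$ choices and prescribes $X^R$, so $\beta$ has at most $D$ choices. These determine $\tau$, giving $D^3$ triples.
\item Suppose $\tau=\delta'$. Choose $\delta$ in at most $q$ ways. It prescribes $B$ and $X^R$, so there are at most $D$ choices of $\beta$, with distinct plaintexts $C$. By (\ref{plain}), the pair $(\beta,\beta')$ has at most $4q/h+3\lambda D\le4\lambda D$ choices. This gives $4\lambda qD$ triples.
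\end{itemize}
The total for this type is at most $(4\lambda+1)qD$.

\medskip\noindent{\it Type 4.} By the mirror, let $\tau=\beta'$. Choose $\beta$ in at most $q$ ways, which fixes $C$. Lemma \ref{mult}(e), with $\varphi$ the identity, leaves at most $14\lambda$ choices of $(\alpha',\alpha)$. This gives $14\lambda q\le3qD$ triples.

\medskip
Adding the four types and doubling, we obtain at most
\[
2(6\lambda^2+18\lambda+48)qD\le14\lambda^2qD
\]
triples. \qed

\noindent{\it Proof of Theorem \ref{coll}:} If the adversary finds a collision, then its lists contain a pattern. The first step after which a pattern is present adds a critical triple. The conclusions of Lemmas \ref{sparse} and \ref{mult} fail with probability at most $4/N$. Hence Lemmas \ref{critical} and \ref{count} give
\[
\Col(q)\le\frac{6\cdot14\lambda^2qD}N+\frac4N=3780\,n^2\frac{q^2}{N^{3/2}}+\frac4N ,
\]
which implies (\ref{colleq}). \qed

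A collision for $H$ yields two colliding evaluations of $F$, by the usual Merkle--Damg{\aa}rd argument. So we have the following.

\begin{coro}\label{hashcoll}
The bound {\rm(\ref{colleq})} also holds for collisions of the hash function $H$.
\end{coro}

Theorem \ref{coll} is sharp up to the factor $n^2$ at the threshold $q\approx2^{3n/4}$. An attack of this cost is due to Knudsen and Preneel \cite{KP}. We give a version that is easy to analyze in our model.

\begin{prop}\label{attack1}
As $n\to\infty$, we have $\Col(2N^{3/4})\ge1-e^{-1/16}-o(1)$.
\end{prop}

\pf Query $f_1(A,0)$ for the $h$ keys with $A^L=0$, and $f_2(B,0)$ for $\lceil N^{3/4}\rceil$ keys $B$. The outputs are independent and uniform. Put $m=\lfloor N^{1/4}/2\rfloor$. With probability $1-o(1)$, we can select $h/2$ keys $A$ with distinct nonzero halves $W^L$, and $m$ keys $B$ with distinct outputs $X$ satisfying $X^L=0$.

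Now query $f_1(W^LX^R,B)$ for all selected pairs $(A,B)$. These $hm/2$ keys are distinct and unused, so the outputs are again independent and uniform. For fixed $A$, the $m$ inputs $(A,B,0)$ share their right call. A repeated output among them is therefore a collision, which one more query confirms. The probability that this happens for no $A$ is at most
\[
\exp\Big(-\frac h{2N}\binom m2\Big)=e^{-1/16}+o(1).
\]
\qed

\section{Preimages for MDC-4}

We now turn to preimages, where $q$ exceeds $N$ and bulk steps do occur.

\begin{theo}\label{pre}
For $q\ge3n2^n$,
\begin{equation}\label{preeq}
\Pre(q)\le2^{13}n^2\,\frac q{2^{3n/2}} .
\end{equation}
\end{theo}

For example, when $n=128$ an adversary with $2^{164}$ queries succeeds with probability at most $1/2$.

Again we may assume that the right side of (\ref{preeq}) is at most $1$. Put $r=\lfloor9q/N\rfloor$, so that $q/N\le r\le h$. The target prescribes the two outputs $(Y,Z)=(Y_0,Z_0)$. A {\it hit} is an entry of $Q_2$ with output $Y_0$, or an entry of $Q_1$ with output $Z_0$. The next two lemmas show that there are few hits, and that few first rounds lead to them.

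\begin{lem}\label{hits}
Except with probability $1/N$, no word is the output of more than $r$ entries of $Q_1$, or of more than $r$ entries of $Q_2$.
\end{lem}

\pf Fix a list and a word $O$, and let $\xi_j$ be the number of entries with output $O$ added to the list in step $j$. For a query we take $\mu_j=2/N$.

A bulk step reveals a uniform bijection between two sets of size $m=N/2$, and $\xi_j$ counts the plaintexts $P$ sent to $P\oplus O$. Given the past, we have
\[
\mathbb E\binom{\xi_j}t\le\binom mt\frac{(m-t)!}{m!}=\frac1{t!}\qquad(0\le t\le m).
\]
Hence $\mathbb E\,e^{\xi_j}=\sum_t(e-1)^t\,\mathbb E\binom{\xi_j}t\le e^{e-1}$, and we may take $\mu_j=1$.

Now $\sum_j\mu_j\le4q/N$, so Lemma \ref{tail} gives $\sum_j\xi_j\le8q/N+\lambda\le9q/N$. A union bound over the $2N$ choices finishes the proof. \qed

\begin{lem}\label{fits}
Assume the conclusions of Lemmas \ref{sparse} and \ref{hits}. Then at most $7\lambda^2rh$ first rounds have a right call $(S,A)$ for which $(S,A,Y_0)\in Q_2$.
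\end{lem}

\pf Say that a word $C$ {\it fits} the hit $\gamma=(S,A,Y_0)$ if $f_1(A,C)^R=S^R$. A first round of the required kind is determined by three things: the hit $\gamma$, a word $C$ that fits $\gamma$, and an entry $\beta\in Q_2$ with plaintext $C$ and $X^L=S^L$. By Lemma \ref{sparse}(e), the number of these first rounds is at most
\begin{equation}\label{three}
\sum_{\gamma}\ \sum_{C\text{ fits }\gamma}\Big(\frac{4m_2(C)}h+\frac{4u_2(C^L\oplus S^L)}N+2\lambda\Big).
\end{equation}

There are at most $r$ hits $\gamma$. By Lemma \ref{sparse}(b), at most $\lambda$ words with a given left half fit any one of them. So the third terms of (\ref{three}) contribute at most $2\lambda^2rh$, and the second terms at most $4\lambda rq/N\le4\lambda rh$.

For the first terms, let $a(C)$ be the number of hits that $C$ fits. The hits give at most $r$ pairs $(A,S^R)$. By Lemma \ref{sparse}(c), each pair comes from at most $\lambda$ hits. So by Lemma \ref{sparse}(d), the sum of any $r$ of the numbers $a(C)$ is at most $\lambda^2r$.

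The weights $m_2(C)/N$ lie in $[0,1]$, and their sum is at most $q/N\le r$. Hence $\sum_Ca(C)m_2(C)/N$ is at most the sum of the $r$ largest $a(C)$. It follows that
\[
\frac4h\sum_Ca(C)m_2(C)\le\frac{4N}h\,\lambda^2r=4\lambda^2rh .
\]
The three contributions add up to at most $7\lambda^2rh$. \qed

\noindent{\it Proof of Theorem \ref{pre}:} Before each step, we declare the following triples critical for $E_1$, and their mirror images critical for $E_2$.
\begin{enumerate}
\item The triple $(T,B,Z_0)$, for each first round whose right call gives a hit $(S,A,Y_0)\in Q_2$.
\item The triple $(A,C,T^LS^R)$, whenever $(T,B,Z_0)\in Q_1$ and both $(S,A,Y_0)$ and $(B,C,S^LT^R)$ lie in $Q_2$.
\item The triple $(A,C,A^LS^R)$, whenever both $(S,A,Y_0)$ and some $(B,C,S^LA^R)$ lie in $Q_2$.
\end{enumerate}

Suppose that the adversary succeeds, and consider the step that completes an evaluation $(\alpha,\beta,\gamma,\delta)$ of the target. By the mirror, we may assume that this step adds to $Q_1$. Then $\beta$ and $\gamma$ were already known. If only $\delta$ is new, it is critical by rule 1. If only $\alpha$ is new, it is critical by rule 2 and (\ref{swap}). If both are new, they have the same key, so $T=A$ and $\alpha$ is critical by rule 3. In every case the step adds a critical triple.

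The conclusions of Lemmas \ref{sparse} and \ref{hits} fail with probability at most $4/N$. Assume that they hold. Rule 1 gives at most $7\lambda^2rh$ triples, by Lemma \ref{fits}. In rule 2, the two hits have at most $r^2$ choices, and then $C$ has at most $\lambda$ choices by Lemma \ref{sparse}(c). Rule 3 gives at most $r^2$ triples, by Lemma \ref{hits}. Together with the mirror images, this makes at most
\[
2(7\lambda^2rh+\lambda r^2+r^2)\le16\lambda^2rh
\]
critical triples. By Lemma \ref{critical},
\[
\Pre(q)\le\frac{96\lambda^2r}h+\frac4N\le7776\,n^2\frac q{N^{3/2}}+\frac4N ,
\]
which implies (\ref{preeq}). \qed

The last evaluation of $F$ in a preimage for $H$ is a preimage for $F$. This gives the next statement.

\begin{coro}\label{hashpre}
The bound {\rm(\ref{preeq})} also holds for preimages of the hash function $H$. In particular, no attack on $H$ improves on the $O(2^{3n/2})$ attack of Hong and Kwon {\rm\cite{HK}} by more than a factor $O(n^2)$.
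\end{coro}

For $F$ itself, an attack of matching cost is again due to Knudsen and Preneel \cite{KP}. We include an analysis for completeness.

\begin{prop}\label{attack2}
As $n\to\infty$, we have $\Pre(2N^{3/2}+2N)\ge\frac12-o(1)$.
\end{prop}

\pf Query $W_A=f_1(A,0)$ and $X_B=f_2(B,0)$ for all $A$ and $B$. Then query $f_2(xW_A^R,A)$ and $f_1(wX_B^R,B)$ for all words $A,B$ and half-words $x,w$. This evaluates all $N^2$ inputs $(A,B,0)$.

Condition on the words $W_A$ and $X_B$. With probability $1-o(1)$, no half-word occurs more than $2h$ times as $W_A^L$ or as $X_B^L$. Each left or right call is then shared by at most $2h$ of the inputs.

Let $\xi$ count the preimages $(A,B,0)$ with $A,B\ne0$. A call with nonzero plaintext is a hit with probability $1/(N-1)$, unless the required ciphertext is already the image of $0$. This exception affects at most one plaintext for each key of each cipher, and hence at most $4hN$ inputs. So $\mathbb E\xi=1-o(1)$.

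Two distinct inputs cannot share both their left and right calls, and at most $4hN^2$ ordered pairs share one. Therefore
\[
\mathbb E\,\xi(\xi-1)\le\frac{N^4}{(N-2)^4}+\frac{4hN^2}{(N-2)^3}=1+o(1).
\]
It follows that $\Pr(\xi>0)\ge(\mathbb E\xi)^2/\mathbb E\xi^2\ge\frac12-o(1)$. \qed

\noindent{\bf Remark:} Three of the four exponents of MDC-4 are now known: $3n/4$ for collisions of $F$, and $3n/2$ for preimages of both $F$ and $H$. For collisions of $H$, Corollary \ref{hashcoll} raises the lower bound from $5n/8$ to $3n/4$, while the birthday attack gives the upper bound $n$. We have not closed this gap. The attack in Proposition \ref{attack1} chooses the state $(A,B)$ freely, and an attack on $H$ cannot do so. Does a collision for $H$ require $2^{n-o(n)}$ queries?

\end{document}
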